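\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ol}{\overline}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the homogeneity of non-commutative instanton moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For an integer $k\geq 1$ and a complex number $\tau$, consider the affine variety
\[
N_{k,\tau}=\bigl\{(A,B,i,j)\in M_{k,k}\times M_{k,k}\times M_{k,2}\times M_{2,k};\ [A,B]-ij=\tau\cdot 1\bigr\}/GL(k,\C).
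\]
Here $M_{k,l}$ stands for complex $k\times l$-matrices, and $g\in GL(k,\C)$ sends $(A,B,i,j)$ to $(gAg^{-1},gBg^{-1},gi,jg^{-1})$. When $\tau\neq0$, this variety parametrises instantons on a non-commutative $\mathbb R^4$ \cite{NS}. It is also the completed phase space of the rank two Gibbons--Hermsen system \cite{GH}.

Bielawski and Pidstrygach \cite{BP} study its symmetries by means of the quiver $Q$ with vertices $1,2$ and arrows
\[
a:1\to1,\qquad x:2\to1,\qquad y:1\to2 .
\]
The double $\ol Q$ has, in addition, the reversed arrows $a^*,x^*,y^*$. Write $i_1,i_2$ for the columns of $i$ and $j_1,j_2$ for the rows of $j$. A quadruple $(A,B,i,j)$ then becomes a representation of $\ol Q$ through
\begin{equation}\label{rep}
(a,a^*,x,y,x^*,y^*)\longmapsto(A,B,-i_1,j_2,j_1,i_2).
\end{equation}
An automorphism of the path algebra $\C\ol Q$ is {\em symplectic} if it fixes the two trivial paths and the element $c=[a,a^*]+[x,x^*]+[y,y^*]$. Such automorphisms act on $N_{k,\tau}$ by substitution. A symplectic automorphism is {\em strictly triangular} if it fixes $a,x,y$, and {\em opposite strictly triangular} if it fixes $a^*,x^*,y^*$. The {\em tame} group is generated by the strictly triangular and the affine symplectic automorphisms. We give a short proof of the transitivity theorem of \cite{BP} (Theorems 2 and 8.1 there), in both of its forms:

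\begin{theorema}\label{main}
If $\tau\neq0$, the tame group acts transitively on $N_{k,\tau}$. So does the group generated by the strictly triangular and the opposite strictly triangular automorphisms.
\end{theorema}

The original proof moves each point into a Calogero--Moser subspace. It rests on the transitivity theorem of Berest and Wilson \cite{BW}, on a lemma of Shiota, and on a case analysis of the conjugacy class of $ij$ and of the common invariant subspaces of $A$ and $B$. None of these is needed here. We use only the matrices
\[
j(A+sB)^n\,i,\qquad s\in\C,\quad n\geq0 .
\]
Their entries are linear combinations of Hamiltonians of tame flows. On the other hand, the equation $[A,B]=ij+\tau\cdot1$ lets us reorder any word $w$ in $A$ and $B$, and so these entries generate all entries of $jwi$. It follows that every orbit is open, and $N_{k,\tau}$ is connected. Apart from linear algebra, the proof requires only the inverse function theorem and one dimension count.

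The plan of proving that orbits are open, by finding enough Hamiltonians with flows in the group, is taken from Chen, Eshmatov, Eshmatov and Futorny \cite{CEEF}. They applied it to Calogero--Moser spaces and their $\mathbb Z_2$-analogues; in the language of \cite{AFKKZ}, it is a proof of flexibility. Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET} extended their result to cyclic quivers by means of Cherednik algebras, and also showed that the analogues of the functions $jwi$, for ordered words $w$, generate the coordinate ring. The framing is one-dimensional in both papers. Earlier, Ginzburg \cite{Gin} and Bocklandt and Le Bruyn \cite{BL} had proved infinitesimal transitivity of the whole necklace Lie algebra, but its elements need not integrate to automorphisms. What we add is a family of Hamiltonians which suffices for a framing of any rank and which does integrate, together with an elementary proof that it suffices.

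We shall in fact allow $i$ and $j$ to have any number $r\geq1$ of columns and rows, since this changes nothing in the argument. For $r=1$ we recover the theorem of Berest and Wilson. For general $r$, Tacchella \cite{T} had shown how to join any two points of a dense open subset. The same reordering also gives Theorem 3 of \cite{BP}, with no appeal to transitivity and with no condition on $\tau$:

\begin{theorema}\label{poisson}
For every $\tau$, the Poisson algebra $\C[N_{k,\tau}]$ is generated by the functions $\tr A^n$, $j_2A^ni_1$ $(n\geq0)$, $\tr B^2$ and $j_1i_2$. In particular, it is generated by the invariants of representations of $Q$ together with those of the opposite quiver.
\end{theorema}

\section{Triangular automorphisms and their Hamiltonians}\label{flows}

Fix $k,r\geq1$, and put
\[
V=M_{k,k}\times M_{k,k}\times M_{k,r}\times M_{r,k},\qquad \mu(A,B,i,j)=[A,B]-ij,\qquad Z=\mu^{-1}(\tau\cdot1).
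\]
We assume that $\tau\neq0$, except in \S\ref{gen}. The space $V$ carries the symplectic form $\omega=\tr(dA\wedge dB+dj\wedge di)$, and the Hamiltonian vector field $X_H$ of a function $H$ is defined by $dH(\delta)=\omega(\delta,X_H)$. An element $\xi\in\gl(k,\C)$ acts at $m=(A,B,i,j)$ by $\xi m=([\xi,A],[\xi,B],\xi i,-j\xi)$, and
\begin{equation}\label{moment}
\omega(\xi m,\delta)=\tr\bigl(\xi\,d\mu_m(\delta)\bigr)\qquad\text{for all }\delta\in V.
\end{equation}

\subsection{The group $\Gamma$}
For $n\geq0$, $t\in\C$, and $\alpha\in M_{r,r}$ with $\alpha^2=0$, define
\begin{align*}
\Sigma_t(m)&=(A+tB,\ B,\ i,\ j),\\
\Phi_{n,t}(m)&=(A,\ B+tA^n,\ i,\ j),\\
\Psi^\alpha_{n,t}(m)&=\Bigl(A,\ B+t\sum_{p+q=n-1}A^p\,i\alpha j\,A^q,\ i+tA^ni\alpha,\ j-t\alpha jA^n\Bigr),
\end{align*}
where the sum is empty for $n=0$. These are the Hamiltonian flows of
\[
-\tfrac12\tr B^2,\qquad \tfrac1{n+1}\tr A^{n+1},\qquad \tr(\alpha jA^ni),
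\]
respectively. The last flow is linear in $t$ because $A$, $i\alpha$ and $\alpha j$ stay constant along it. All three preserve $\mu$: under $\Psi^\alpha_{n,t}$, both $[A,B]$ and $ij$ increase by $t[A^n,i\alpha j]$. Let $\Gamma$ be the group generated by these maps. It acts on $Z$ and commutes with $GL(k,\C)$.

Let $\sH$ be the set of functions
\begin{equation}\label{H}
\tr(A+sB)^{n+1},\qquad \tr\bigl(\alpha j(A+sB)^ni\bigr)\qquad(s\in\C,\ n\geq0,\ \alpha^2=0).
\end{equation}
Each is obtained from its value at $s=0$ by composing with the symplectic map $\Sigma_s$, so its flow is the conjugate by $\Sigma_s$ of a flow $\Phi$ or $\Psi$. Thus {\em the flow of every $H\in\sH$ lies in $\Gamma$}.

\subsection{The case $r=2$}\label{two}
Consider the following automorphisms of $\C\ol Q$. Paths are composed from right to left, $a^0$ is the trivial path at $1$, and the arrows not listed are fixed.
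\begin{align*}
\phi_{n,t}&:\quad a^*\mapsto a^*+ta^n;\\
\psi_{n,t}&:\quad a^*\mapsto a^*-t\sum_{p+q=n-1}a^pxya^q,\quad x^*\mapsto x^*-tya^n,\quad y^*\mapsto y^*-ta^nx;\\
\sigma_t&:\quad a\mapsto a+ta^*;\\
\rho_t&:\quad x\mapsto x-ty^*,\quad y\mapsto y-tx^*.
\end{align*}
Each is inverted by changing the sign of $t$, and each fixes $c$. For $\psi_{n,t}$ this is the identity $[a^n,xy]+[x,ya^n]+[y,a^nx]=0$, and for the others it is immediate. The first two families are strictly triangular (cf.\ \cite[\S7]{BP}), and the last two are both affine and opposite strictly triangular. Hence all four belong to each of the groups in Theorem \ref{main}.

Under \eqref{rep} they induce $\Phi_{n,t}$, $\Psi^{E_{12}}_{n,t}$, $\Sigma_t$ and $\Psi^{E_{21}}_{0,t}$, where $E_{pq}$ are the matrix units. These maps generate $\Gamma$. Indeed, $\Psi^{E_{12}}_{0,t}$ and $\Psi^{E_{21}}_{0,t}$ generate the action $(i,j)\mapsto(iT,T^{-1}j)$ of $SL(2,\C)$. Conjugation by this action replaces $\alpha$ in $\Psi^\alpha_{n,t}$ by $T\alpha T^{-1}$, and every nonzero $\alpha$ with $\alpha^2=0$ is $SL(2,\C)$-conjugate to $E_{12}$. Therefore Theorem \ref{main} will follow once we know that $\Gamma$ is transitive on $Z/GL(k,\C)$.

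\section{The functions $jwi$}

A {\em word} is a product of factors $A$ and $B$, the empty product being $1$. Let $\sA$ be the unital algebra of functions on $Z$ generated by the restrictions of the elements of $\sH$. The key step is

\begin{lemma}\label{reorder}
For every word $w$, the entries of $jwi$ belong to $\sA$.
\end{lemma}

\begin{proof}
Put $C=A+sB$. On $Z$ we have $ij=[C,B]-\tau\cdot1$, and so
\[
\tr(jC^ni)=-\tau\tr C^n\in\sA .
\]
The identity and the matrices of square zero span $M_{r,r}$; among the latter, take $E_{pq}$ and $E_{pp}-E_{qq}+E_{qp}-E_{pq}$ for $p\neq q$. Hence all entries of $jC^ni$ lie in $\sA$, for every $s$. The same is then true of the coefficient of $s^l$, which is the sum of the matrices $jwi$ over the $\binom nl$ words $w$ of length $n$ with $l$ letters $B$.

We now use induction on $n$. Any two of these words are linked by transpositions of adjacent letters, and on $Z$
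\begin{equation}\label{swap}
jw_1(AB-BA)w_2i=\tau\,jw_1w_2i+(jw_1i)(jw_2i).
\end{equation}
The right-hand side involves only shorter words, so its entries are in $\sA$. Thus the $\binom nl$ summands are congruent to one another modulo matrices over $\sA$. Since their sum is a matrix over $\sA$, so is each of them.
\end{proof}

The next lemma is the usual trace argument (cf.\ \cite[\S1]{W}).

\begin{lemma}\label{span}
At each point of $Z$, the columns of the matrices $wi$ span $\C^k$, and $\bigcap_w\Ker jw=0$. The set $Z$ is a manifold of pure dimension $k^2+2kr$, with $T_mZ=\Ker d\mu_m$.
\end{lemma}

\begin{proof}
Let $U$ be either $\bigcap_w\Ker jw$, or the quotient of $\C^k$ by the span of the columns of all $wi$. Then $A$ and $B$ act on $U$, and $ij$ acts as zero. Hence $[A,B]=\tau\cdot1$ on $U$, and taking traces gives $U=0$.

If $\xi$ is trace-orthogonal to the image of $d\mu_m$, then $\xi m=0$ by \eqref{moment}. Thus $\xi$ commutes with $A,B$ and kills $i$. It therefore kills every $wi$, and $\xi=0$. This shows that $\mu$ is a submersion along $Z$.
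\end{proof}

For $\delta\in V$, write $\delta f$ for the derivative at $m$, in the direction $\delta$, of a matrix-valued function $f$. The following is an infinitesimal version of the uniqueness of minimal realisations of a linear system \cite{K}.

\begin{lemma}\label{gauge}
Let $m\in Z$ and $\delta\in V$. If $\delta(jwi)=0$ for all words $w$, then $\delta=\xi m$ for some $\xi\in\gl(k,\C)$.
\end{lemma}

\begin{proof}
By Lemma \ref{span}, we can stack finitely many of the matrices $jw$ to form a matrix-valued function $J$ whose value at $m$ has a left inverse $L$. Put $\xi=-L\,\delta J$. For any word $w$ we have $0=\delta(Jwi)=(\delta J)wi+J\,\delta(wi)$, and hence
\[
\delta(wi)=\xi wi .
\]
In particular $\delta i=\xi i$. Moreover,
\[
\xi Awi=\delta(Awi)=(\delta A)wi+A\xi wi,\qquad 0=\delta(jwi)=(\delta j+j\xi)wi .
\]
As the columns of the $wi$ span $\C^k$, we get $\delta A=[\xi,A]$ and $\delta j=-j\xi$. The computation for $A$ also gives $\delta B=[\xi,B]$.
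\end{proof}

\section{Connectedness of $Z$}

The result of this section is known: it is due to Wilson \cite[\S1]{W} for $r=1$, and follows from the work of Crawley-Boevey \cite{CB} in general. To keep the paper self-contained, we prove it by a dimension count modelled on Wilson's.

\begin{proposition}\label{connected}
The manifold $Z$ is connected.
\end{proposition}

\begin{proof}
Let $Z^\circ\subset Z$ be the subset where $A$ has $k$ distinct eigenvalues. For $A=\diag(\lambda_1,\dots,\lambda_k)$ with distinct $\lambda_p$, the equation of $Z$ reads
\[
u_pv_p=-\tau,\qquad B_{pq}=\frac{u_pv_q}{\lambda_p-\lambda_q}\quad(p\neq q),
\]
where $u_p$ are the rows of $i$ and $v_p$ the columns of $j$. The diagonal of $B$ is arbitrary. The quadric $Y=\{(u,v);\ uv=-\tau\}$ is connected, being a bundle of affine spaces over $\C^r\setminus\{0\}$. Hence $Z^\circ$, a continuous image of $GL(k,\C)\times\{\text{distinct }\lambda_p\}\times Y^k\times\C^k$, is connected. It remains to show that $Z^\circ$ is dense, and for this it is enough that $\dim(Z\setminus Z^\circ)<k^2+2kr$.

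Fix one of the finitely many Jordan types, with $d<k$ distinct eigenvalues and $b\geq d$ blocks. Let $z$ be the dimension of the centraliser of a matrix of this type. Such matrices form a $d$-parameter family of conjugacy classes, of total dimension at most $k^2-z+d$. Given $A$, $i$ and $j$, the solutions $B$, if there are any, form an affine space of dimension $z$. It therefore suffices to show that, for a fixed $A$ of this type, the pairs $(i,j)$ admitting a solution lie in a subset of codimension greater than $d$ in $\C^{2kr}$.

Put $A$ in Jordan form. If a solution exists, then $\tr\xi(ij+\tau\cdot1)=\tr\xi[A,B]=0$ for every $\xi$ commuting with $A$. We take for $\xi$ first the projection onto a block of size $n$, and then the nilpotent part $\nu$ of that block. This gives
\[
\tr(vu)=-n\tau,\qquad \tr(v\nu u)=0,
\]
where $u$ and $v$ consist of the $n$ corresponding rows of $i$ and columns of $j$. The first equation defines a hypersurface. If $n>1$, the second defines a conical hypersurface. Each component of this cone contains the origin, where the first equation fails, so the two equations together have codimension at least $2$. Different blocks involve disjoint variables, and their codimensions add up. If some block has size $n>1$, the total exceeds $b\geq d$. Otherwise it is at least $b=k>d$.
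\end{proof}

\section{Transitivity of $\Gamma$}

By \S\ref{two}, Theorem \ref{main} follows from the case $r=2$ of

\begin{theorem}\label{transitive}
For all $k,r\geq1$ and $\tau\neq0$, the group $\Gamma$ acts transitively on $Z/GL(k,\C)$.
\end{theorem}

\begin{remark}
Mencattini and Tacchella \cite{MT} introduced a subgroup of the tame group modulo scalars, generated by a group of loops and a Fourier transform. They proved that it joins any two points of $N_{k,\tau}$ at which $A$ or $B$ has distinct eigenvalues, and left open whether it is transitive. Their group contains the classes of the four families of \S\ref{two}, so it is transitive.
\end{remark}

\begin{proof}[Proof of Theorem \ref{transitive}]
We show that $G=GL(k,\C)\times\Gamma$ is transitive on $Z$. Let $m\in Z$, and let $S\subset V$ be the span of the vectors $\xi m$, $\xi\in\gl(k,\C)$, and $X_H(m)$, $H\in\sH$. By \S\ref{flows}, these are the velocities at $m$ of one-parameter subgroups of $G$. In particular, $S\subset T_mZ$.

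Suppose that $\delta\in V$ is $\omega$-orthogonal to $S$. Orthogonality to the $\xi m$ means, by \eqref{moment}, that $\delta\in T_mZ$. Orthogonality to the $X_H(m)$ means that $\delta H=0$ for all $H\in\sH$. Hence $\delta$ annihilates $\sA$, and Lemma \ref{reorder} gives $\delta(jwi)=0$ for every word $w$. By Lemma \ref{gauge}, $\delta$ is of the form $\xi m$. The orthogonal of $S$ thus has dimension at most $k^2$, so that $\dim S\geq\dim V-k^2=\dim Z$. We conclude that $S=T_mZ$.

Choose, among the above one-parameter subgroups, $g_1,\dots,g_D$ whose velocities at $m$ form a basis of $T_mZ$. By the inverse function theorem, the image of
\[
(t_1,\dots,t_D)\longmapsto g_1(t_1)\cdots g_D(t_D)\,m
\]
contains a neighbourhood of $m$ in $Z$. Thus all $G$-orbits are open, and, by Proposition \ref{connected}, there is only one.
\end{proof}

\section{Generators of the Poisson algebra}\label{gen}

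We finish with the proof of Theorem \ref{poisson}. Now $r=2$ and $\tau$ is arbitrary, with $\C[N_{k,\tau}]=\C[Z]^{GL(k,\C)}$. Neither \S\ref{flows} nor Lemma \ref{reorder} used the assumption $\tau\neq0$.

By a theorem of Le Bruyn and Procesi \cite{LP}, the polynomial invariants of representations of a quiver are generated by the traces along oriented cycles. Since $GL(k,\C)$ is reductive, it follows that $\C[N_{k,\tau}]$ is generated by the functions $\tr w$ and the entries of the matrices $jwi$. The latter are in $\sA$ by Lemma \ref{reorder}. So are the former, by the same induction applied to $\tr(A+sB)^n$, with \eqref{swap} replaced by
\[
\tr w_1(AB-BA)w_2=\tau\tr w_1w_2+\tr(jw_2w_1i).
\]
Hence $\C[N_{k,\tau}]=\sA$.

Let $\sP$ be the Poisson subalgebra generated by the functions in Theorem \ref{poisson}. The flows of $\tr B^2$, $j_2i_1$ and $j_1i_2$ are linear and unipotent. They act on any polynomial by a finite sum of iterated Poisson brackets with these functions, and therefore preserve $\sP$. By \S\ref{two}, the group they generate contains the maps $\Sigma_s$ and the action of $SL(2,\C)$. These carry $\tr A^{n+1}$ and $j_2A^ni_1$ to all the nonzero functions in \eqref{H}. Thus $\sP$ contains $\sA$, which proves Theorem \ref{poisson}.

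\end{document}
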